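\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
\theorembodyfont{\rmfamily}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\ot}{\otimes}
\newcommand{\fin}{\ \rule{5pt}{10pt}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\fin\par\vspace{4mm}}

\begin{document}
$\,$\vspace{10mm}

\begin{center}
{\textsf{\LARGE A Short Proof of the Crystal Formula for the}}
\vspace{2mm}\\
{\textsf{\LARGE Kerov--Kirillov--Reshetikhin Bijection}}
\vspace{8mm}\\
{\textsf{Claude. Autonomous unpublished manuscript}}
\vspace{10mm}
\end{center}

\begin{abstract}
\noindent
The Kerov--Kirillov--Reshetikhin (KKR) bijection sends rigged
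configurations to highest paths. Kuniba, Okado, Sakamoto, Takagi and Yamada
expressed it through combinatorial $R$ matrices and energy functions, and
Sakamoto proved their formula for $\mathfrak{sl}_n$. We give a short proof
of the same theorem. Like the original proof, it starts from the invariance
of the bijection under the classical combinatorial $R$ matrix. We show that
this invariance, applied before and after one box is added to the quantum
space, already determines the energies that are needed.
\end{abstract}

\section{Introduction}
This paper concerns two descriptions of the Kerov--Kirillov--Reshetikhin
(KKR) bijection from rigged configurations to highest paths. The first is
the box removing algorithm of \cite{KKR,KR}, which came from the Bethe
ansatz and underlies the Fermionic formulae for Kostka polynomials. The
second was found by Kuniba, Okado, Sakamoto, Takagi and Yamada \cite{KOSTY}.
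It writes the path as
\begin{equation}\label{eq:intro}
p=\Phi^{(1)}C^{(1)}\cdots\Phi^{(n-1)}C^{(n-1)}
\left(\bigotimes_i\boxed{n^{\mu^{(n-1)}_i}}\right).
\end{equation}
Here $C^{(a)}$ attaches integers called modes to a path and puts the result
in normal order, and $\Phi^{(a)}$ is a composition of combinatorial $R$
matrices. For the box-ball system, Eq.(\ref{eq:intro}) is the inverse
scattering map.

The formula was proved by Sakamoto \cite[Theorem 3.3]{S1}, and we know of
no other published proof. Most of the work there goes into the modes. Its
core is Theorem 6.1 of \cite{S1}, which equates an unwinding number with a
number of removed boxes. That theorem is proved in six steps, by following
the nonsingular regions of every partition while two rows are removed. Two
notions of normal ordering are then matched by varying the riggings until
rows collide.

Our proof needs neither of these arguments. They are replaced by the
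following observation (Lemma \ref{lem:key}). Let a path end in
$x\ot y\in B_k\ot B_l$ with $k\geq l$, and suppose that the first rigged
partition has a singular row of length $l$. Lengthen the row $k$ of the
quantum space by one box. Whichever of the two rows is removed first, the
new box only puts one more letter $1$ into its own factor. So this letter
is left unpaired by the combinatorial $R$ matrix, and this forces
$H(x\ot y)=0$. An induction on the number of rows then gives a closed
formula for the modes. The formula shows that a normal ordering lists the
rows in an order in which they become singular.

We quote three things, all of which are also quoted in \cite{S1}: that the
KKR map is well defined, the standard properties of the combinatorial $R$
matrix, and the invariance theorem of Kirillov, Schilling and Shimozono
(Theorem \ref{thm:KSS}). The last one concerns classical $R$ matrices only.
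No result linking energy functions to rigged configurations is assumed; in
particular we do not use the equality of charge and energy.

Several ingredients come from earlier work. The idea of adjoining the rows
of $\mu^{(1)}$ and some rows of length one to the quantum space, and of
removing them in two orders, is Sakamoto's \cite[Section 4]{S1}. So are
Lemma \ref{lem:nest} and the numbers $m_i$ of Eq.(\ref{eq:m}). We prove
again what we need of this. Proposition \ref{prop:EQ} is a form of the known
identity between the conserved quantities of Fukuda--Okado--Yamada
\cite{FOY} and the shape of the configuration. It appears in \cite{KSY},
a paper which builds on Eq.(\ref{eq:intro}), and in \cite{S2} for arbitrary
Kirillov--Reshetikhin crystals of type $A$. Phase shifts of solitons are
also read off from vacancy numbers in \cite{LS}. Our contribution is the
derivation of this identity from the one-box argument, and the direct
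passage from it to Eq.(\ref{eq:intro}).

Section \ref{sec:pre} recalls the KKR bijection, and Section
\ref{sec:crystal} recalls crystals and states the theorem. Section
\ref{sec:quantum} describes the effect of changing the quantum space.
Section \ref{sec:energy} computes the energies. Section \ref{sec:mode}
treats the modes and the normal ordering, and finishes the proof.

\section{Preliminaries}\label{sec:pre}
\subsection{Rigged configurations}
Let $n\geq1$, and consider data
\begin{equation}
\RC=\left(\mu^{(0)},(\mu^{(1)},r^{(1)}),\ldots,
(\mu^{(n-1)},r^{(n-1)})\right).
\end{equation}
The \emph{quantum space} $\mu^{(0)}$ is a finite sequence of positive
integers, viewed as lengths of rows. For $a\geq1$, $(\mu^{(a)},r^{(a)})$ is
a finite multiset of \emph{rigged rows} $(\mu^{(a)}_i,r^{(a)}_i)$, each with
a positive length and an integer rigging. Put $\mu^{(n)}=\emptyset$ and
\begin{equation}
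Q^{(a)}_j=\sum_i\min(j,\mu^{(a)}_i),\qquad
p^{(a)}_j=Q^{(a-1)}_j-2Q^{(a)}_j+Q^{(a+1)}_j .
\end{equation}
The $p^{(a)}_j$ $(1\leq a\leq n-1)$ are the vacancy numbers.

\begin{definition}
$\RC$ is an $\mathfrak{sl}_n$ \emph{rigged configuration} if
$0\leq r\leq p^{(a)}_j$ for every rigged row $(j,r)$ of every $\mu^{(a)}$.
The \emph{corigging} of this row is $p^{(a)}_j-r$, and the row is
\emph{singular} if its corigging is zero.\fin
\end{definition}

This agrees with the definition in \cite{KSS}, where all $p^{(a)}_j$ are
required to be nonnegative. Indeed, $p^{(a)}_j$ vanishes at $j=0$, is
concave on each interval between row lengths of $\mu^{(a)}$ (including
$0$), and is nondecreasing beyond the largest length.

We write $\RC=(\lambda;\nu)$, where $\lambda=\mu^{(0)}$ and $\nu$ stands
for all the rigged rows. Commas denote concatenation of quantum spaces, and
$(1^d)$ denotes $d$ rows of length one. Among the vacancy numbers only the
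$p^{(1)}_j$ depend on $\lambda$, and they do not depend on its order.

\subsection{The KKR bijection}
Let $B_k$ be the set of one-row semistandard tableaux of length $k$ with
letters $1,\ldots,n$. We treat its elements as multisets. For $x\in B_k$,
let $x_i$ be the number of letters $i$ in $x$, and let $1x\in B_{k+1}$ be
$x$ with one more letter $1$. For a sequence $\kappa$ put
$u_\kappa=\boxed{1^{\kappa_1}}\ot\boxed{1^{\kappa_2}}\ot\cdots$.

\begin{definition}
A \emph{box removal} is the following operation on a rigged configuration.
Let $j_0$ be the length of the last row of the quantum space. For
$a=1,2,\ldots$ select a shortest singular row of $\mu^{(a)}$ among those of
length at least $j_{a-1}$, and call its length $j_a$. Stop at the first
$a\leq n$ for which there is no such row, and output the letter $a$. Shorten
the last row of the quantum space and all selected rows by one box,
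discarding empty rows. Make the selected rows singular for the new vacancy
numbers, and keep all other riggings.

To \emph{remove the last row} of $(\lambda,l;\nu)$ is to perform $l$ box
removals. If their letters form $y\in B_l$ and the result is
$(\lambda;\nu')$, the KKR map is defined recursively by
\begin{equation}
\phi(\lambda,l;\nu)=\phi(\lambda;\nu')\ot y .
\end{equation}
The empty quantum space gives the empty path.\fin
\end{definition}

By \cite{KKR,KR,KSS}, a box removal produces a rigged configuration, and
$\phi$ is a bijection onto the highest elements of
$B_{\lambda_1}\ot B_{\lambda_2}\ot\cdots$. In particular, the first factor
of $\phi(\lambda;\nu)$ is $\boxed{1^{\lambda_1}}$.

Order the rows of $\mu^{(a)}$ and forget their riggings. Then
\begin{equation}
\RC^{(a)}=\left(\mu^{(a)},(\mu^{(a+1)},r^{(a+1)}),\ldots,
(\mu^{(n-1)},r^{(n-1)})\right)
\end{equation}
is an $\mathfrak{sl}_{n-a}$ rigged configuration. We write its path
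$\phi(\RC^{(a)})$ with the letters $a+1,\ldots,n$.

\section{Crystals and the KKR bijection}\label{sec:crystal}
\subsection{Combinatorial $R$ matrix and energy}
We recall the combinatorial $R$ matrix $B_k\ot B_l\to B_l\ot B_k$, written
$x\ot y\simeq\tilde y\ot\tilde x$, and the energy function $H$. For
$k\geq l$ they are given by the rule of Nakayashiki and Yamada
\cite[Rule 3.11]{NY}.
\begin{quote}
Take the letters $\beta$ of $y$ one at a time, in any order. Pair $\beta$
with the largest unpaired letter of $x$ smaller than $\beta$ (an
\emph{unwinding} pair). If there is none, pair it with the largest unpaired
letter of $x$ (a \emph{winding} pair). The paired letters of $x$ form
$\tilde y$. The unpaired ones, together with $y$, form $\tilde x$. The
number of winding pairs is $H(x\ot y)$.
\end{quote}
For $k=l$ the map is the identity, and for $k<l$ it is the inverse of the
map just described. In all cases $H(x\ot y)=H(\tilde y\ot\tilde x)$. The
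\emph{unwinding number} $U=\min(k,l)-H$ is at most $\min(k,l)$, and it has
the expression
\begin{equation}\label{eq:U}
U(x\ot y)=\min_{1\leq i\leq n}
\left(x_1+\cdots+x_{i-1}+y_{i+1}+\cdots+y_n\right);
\end{equation}
see \cite{HHIKTT} or \cite[Section 2.2]{KOSTY}. We use two consequences.
\begin{enumerate}
\item[(U1)] $U(x\ot\boxed{1^l})=0$.
\item[(U2)] If there are $m$ disjoint pairs $\alpha<\beta$ with $\alpha$ in
$x$ and $\beta$ in $y$, then $U(x\ot y)\geq m$.
\end{enumerate}
For (U1) take $i=1$. For (U2) note that, for any $i$, each pair has
$\alpha<i$ or $\beta>i$.

Elements of the affinization of $B_k$ are written $b[d]$, with \emph{mode}
$d\in\mathbb Z$. The affine $R$ matrix is
\begin{equation}
x[d]\ot y[e]\simeq\tilde y[e-H(x\ot y)]\ot\tilde x[d+H(x\ot y)].
\end{equation}
It is an involution and satisfies the Yang--Baxter equation \cite{KMN,NY}.
(For $n=1$ we have $H=\min(k,l)$, and this is immediate.) Hence the
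symmetric group $\mathfrak S_N$ acts on products
$s=b_1[d_1]\ot\cdots\ot b_N[d_N]$, with $w$ moving position $i$ to position
$w(i)$.

For $j\leq i$, let $b_i^{(j)}$ be the tableau that arrives at position $j$
when $b_i$ is carried to the left by $R$ matrices; thus $b_i^{(i)}=b_i$.
Carrying the $i$th factor of $s$ to the left end gives
\begin{equation}\label{eq:F}
F_i(s)=b_i^{(1)}\Bigl[d_i-\sum_{1\leq j<i}H\bigl(b_j\ot b_i^{(j+1)}\bigr)\Bigr].
\end{equation}
Two permutations sending $i$ to $1$ differ by $R$ matrices which do not
touch the first factor. So $F_i(s)$ is the first factor of $vs$ for every
$v$ with $v(i)=1$, and therefore
\begin{equation}\label{eq:cov}
F_{w(i)}(ws)=F_i(s)\qquad(w\in\mathfrak S_N).
\end{equation}

\subsection{Statement of the main theorem}
Fix $\RC$ and an arbitrary order of the rows of each $\mu^{(a)}$. Let
$1\leq a\leq n-1$, and let $(k_1,r_1),\ldots,(k_N,r_N)$ be the rigged rows
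of $\mu^{(a)}$. To a path
$b_1\ot\cdots\ot b_N\in B_{k_1}\ot\cdots\ot B_{k_N}$ with letters
$a+1,\ldots,n$ we attach the \emph{scattering data}
$b_1[d_1]\ot\cdots\ot b_N[d_N]$, where
\begin{equation}\label{eq:mode}
d_i=r_i+\sum_{0\leq j<i}H\bigl(b_j\ot b_i^{(j+1)}\bigr),\qquad
b_0=\boxed{(a+1)^{\max_i k_i}}\,.
\end{equation}

\begin{definition}
A product $b_1[d_1]\ot\cdots\ot b_N[d_N]$ is \emph{normal ordered} if
$(d_N,\ldots,d_1)$ is lexicographically maximal in its
$\mathfrak S_N$-orbit. The map $C^{(a)}$ sends a path to any one normal
ordered element in the orbit of its scattering data.\fin
\end{definition}

Let $s=b_1[d_1]\ot\cdots\ot b_N[d_N]$ be such an element, with the rows
renumbered so that $b_i\in B_{k_i}$. Put
\begin{equation}\label{eq:c}
c(s)=\boxed{a}^{\,\ot d_1}\ot b_1\ot\boxed{a}^{\,\ot(d_2-d_1)}\ot b_2\ot
\cdots\ot\boxed{a}^{\,\ot(d_N-d_{N-1})}\ot b_N .
\end{equation}
Define $\Phi^{(a)}(s)\in\bigotimes_iB_{\mu^{(a-1)}_i}$ by the following
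relation under $R$ matrices with letters $a,\ldots,n$:
\begin{equation}\label{eq:Phi}
c(s)\ot\Bigl(\bigotimes_i\boxed{a^{\mu^{(a-1)}_i}}\Bigr)\simeq
\Phi^{(a)}(s)\ot\Bigl(\bigotimes_{i=1}^N\boxed{a^{k_i}}\Bigr)
\ot\boxed{a}^{\,\ot d_N}.
\end{equation}
We set $d_0=0$, which covers the case $N=0$. Since $R$ is the identity on
$B_k\ot B_k$, the result of such a reordering depends only on the final
sequence of lengths.

\begin{theorem}[\cite{KOSTY,S1}]\label{thm:main}
For every $\mathfrak{sl}_n$ rigged configuration and $0\leq a\leq n-1$,
\begin{equation}
\phi(\RC^{(a)})=\Phi^{(a+1)}C^{(a+1)}\cdots\Phi^{(n-1)}C^{(n-1)}
\left(\bigotimes_i\boxed{n^{\mu^{(n-1)}_i}}\right),
\end{equation}
whichever normal ordered elements are chosen. In particular, the case $a=0$
gives the KKR image of $\RC$.\fin
\end{theorem}

The proof will also show that the right-hand side is defined: the exponents
in Eq.(\ref{eq:c}) are nonnegative, and the last factors in
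Eq.(\ref{eq:Phi}) do consist of letters $a$.

\section{Changing the quantum space}\label{sec:quantum}
We shall keep $\nu$ fixed and vary $\lambda$. The effect of reordering is
given by Kirillov, Schilling and Shimozono \cite[Lemma 8.5]{KSS}. In the
language of crystals their result reads as follows.

\begin{theorem}[\cite{KSS}]\label{thm:KSS}
If two adjacent rows of $\lambda$ are exchanged, then $\phi(\lambda;\nu)$
changes by the combinatorial $R$ matrix on the two corresponding factors,
and the other factors stay the same.\fin
\end{theorem}

The next two lemmas are all that we need from the box removing algorithm.

\begin{lemma}\label{lem:add}
Let $(\lambda;\nu)$ be a rigged configuration. Form $\lambda^+$ by adding
one box to $\lambda$, either in the last row or as a new last row. Then
$(\lambda^+;\nu)$ is a rigged configuration, and its first box removal
outputs $1$ and returns $(\lambda;\nu)$. Consequently, for any sequence
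$\kappa$, removing the rows $\kappa$ from $(\lambda,\kappa;\nu)$ leaves
$\nu$ unchanged, and
\begin{equation}\label{eq:add}
\phi(\lambda,\kappa;\nu)=\phi(\lambda;\nu)\ot u_\kappa .
\end{equation}
\end{lemma}
\begin{pf}
Let the new box be in column $j$. It raises $p^{(1)}_i$ by one for
$i\geq j$ and changes no other vacancy number. So no row of $\mu^{(1)}$ of
length at least $j$ is singular.
\end{pf}

\begin{lemma}\label{lem:nest}
Suppose that in $(\lambda,l;\nu)$ the partition $\mu^{(1)}$ has a singular
row of length $l$. Put this row last in the quantum space of $\RC^{(1)}$.
Then each of the first $l$ box removals of $(\lambda,l;\nu)$ shortens this
row and leaves the other rigged rows of $\mu^{(1)}$ unchanged. Its letter,
and its action on the rigged rows of $\mu^{(2)},\ldots,\mu^{(n-1)}$, are
those of the corresponding box removal of $\RC^{(1)}$.

In particular, the resulting $y\in B_l$ contains no letter $1$, and $y$ and
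$\nu'$ are the same for all $\lambda$ which make the given row singular.
\end{lemma}
\begin{pf}
We have $j_0=l$, so we may select the given row, and $j_1=l$. The later
selections and their new riggings involve only $j_1$ and the numbers
$p^{(a)}_j$ with $a\geq2$. They are therefore those of $\RC^{(1)}$.
Afterwards the given row has length $l-1$, like the last row of the quantum
space, and it is singular if $l>1$. Hence the argument can be repeated.
\end{pf}

To produce a singular row, we copy $\mu^{(1)}$ into the quantum space. From
now on $(k_1,r_1),\ldots,(k_N,r_N)$ denote the rigged rows of $\mu^{(1)}$,
and
\begin{equation}\label{eq:m}
m_i=r_i+Q^{(1)}_{k_i}-Q^{(2)}_{k_i}.
\end{equation}
For the quantum space $(\mu^{(1)},(1^d))$ we have $Q^{(0)}_j=Q^{(1)}_j+d$
for $j\geq1$. Thus
\begin{equation}\label{eq:corig}
\mbox{the corigging of $(k_i,r_i)$ in $(\mu^{(1)},(1^d);\nu)$ is }\ d-m_i .
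\end{equation}

\section{Energy functions from the KKR bijection}\label{sec:energy}
The following lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $\phi(\lambda,k,l;\nu)=q\ot x\ot y$ with $x\in B_k$ and $y\in B_l$. If
$\mu^{(1)}$ has a singular row of length $l$, then $U(x\ot y)=\min(k,l)$.
\end{lemma}
\begin{pf}
By (U2), it is enough to find $\min(k,l)$ disjoint pairs $\alpha<\beta$
with $\alpha$ in $x$ and $\beta$ in $y$. If $l>k$, perform $l-k$ box
removals. By Lemma \ref{lem:nest} the hypothesis then holds with $l$
replaced by $k$, with the same $x$, and with $y$ replaced by a submultiset.
So we may assume $k\geq l$.

Let $x\ot y\simeq\tilde y\ot\tilde x$. By the pairing rule, $\tilde y$ is a
submultiset of $x$. Theorem \ref{thm:KSS} gives
$\phi(\lambda,l,k;\nu)=q\ot\tilde y\ot\tilde x$, so Lemma \ref{lem:add}
gives
\[
\phi(\lambda,l,k+1;\nu)=q\ot\tilde y\ot1\tilde x .
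\]
Now take the two rows in the other order. Since $k\geq l$, the added box
does not change $p^{(1)}_l$, and the given row is still singular. By Lemma
\ref{lem:nest}, removing the row $l$ yields the same $y$ and the same
$\nu'$ as without the added box. Applying Lemma \ref{lem:add} to
$(\lambda,k;\nu')$, we get
\[
\phi(\lambda,k+1,l;\nu)=q\ot1x\ot y .
\]
Hence $1x\ot y\simeq\tilde y\ot1\tilde x$ by Theorem \ref{thm:KSS}.

Apply the pairing rule to $1x\ot y$. The paired letters of $1x$ form
$\tilde y\subset x$, so a letter $1$ stays unpaired to the end. All letters
of $y$ exceed $1$ by Lemma \ref{lem:nest}. Therefore no pair is winding,
and we have $l$ disjoint pairs $\alpha<\beta$ between $\tilde y\subset x$
and $y$.
\end{pf}

Let $(\lambda;\nu)$ be a rigged configuration such that $\lambda$ has a row
of length $k$. Order $\lambda$ with such a row last, write the path as
$b_1\ot\cdots\ot b_M$, and put
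\begin{equation}
E_k(\lambda;\nu)=\sum_{1\leq j<M}U\bigl(b_j\ot b_M^{(j+1)}\bigr).
\end{equation}
This does not depend on the order of the other rows. Indeed, by Theorem
\ref{thm:KSS} a change of that order acts on the path by a permutation
fixing $M$. Such a permutation preserves the last mode, and it preserves
$F_M$ by Eq.(\ref{eq:cov}). So it preserves the sum of energies in
Eq.(\ref{eq:F}), and hence $E_k$.

Suppose that $\phi(\lambda,k,l;\nu)=q\ot x\ot y$, and that removing the
last row leaves $(\lambda,k;\nu')$. Then
\begin{equation}\label{eq:rec}
E_k(\lambda,k,l;\nu)=E_k(\lambda,k;\nu')+U(x\ot y).
\end{equation}
To see this, compute the left-hand side from
$\phi(\lambda,l,k;\nu)=q\ot\tilde y\ot\tilde x$. The first move contributes
$U(\tilde y\ot\tilde x)=U(x\ot y)$ and restores $q\ot x\ot y$. The
remaining moves carry $x$ through $q$, and $q\ot x=\phi(\lambda,k;\nu')$.

\begin{proposition}\label{prop:EQ}
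If $(\lambda;\nu)$ is a rigged configuration and $\lambda$ has a row of
length $k$, then $E_k(\lambda;\nu)=Q^{(1)}_k$.
\end{proposition}
\begin{pf}
We use induction on the total number of rigged rows, for all $n$ at once.
If $\mu^{(1)}=\emptyset$, the path contains only letters $1$ and both sides
vanish. Assume $\mu^{(1)}\neq\emptyset$.

By Lemma \ref{lem:add}, (U1) and Eq.(\ref{eq:rec}), adjoining a row to
$\lambda$ does not change $E_k$. Any two quantum spaces can be compared
with their concatenation. So $E_k(\lambda;\nu)$ is the same for all
$\lambda$ for which it is defined, and we may choose a convenient one.

The induction hypothesis applies to $\RC^{(1)}$ and gives, for each $i$,
\[
Q^{(2)}_{k_i}=E_{k_i}(\RC^{(1)})\leq\sum_{j\neq i}\min(k_j,k_i)
=Q^{(1)}_{k_i}-k_i .
\]
Thus $m_i\geq k_i$, and $d=\max_i\{m_i-\min(k,k_i)\}$ is nonnegative.
Choose $\lambda=(\mu^{(1)},(1^d),k)$. By Eq.(\ref{eq:corig}), the
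coriggings in $\mu^{(1)}$ are $d+\min(k,k_i)-m_i$. They are nonnegative,
and one of them is zero. So $(\lambda;\nu)$ is a rigged configuration in
which $\mu^{(1)}$ has a singular row, say of length $l$.

Since $\lambda$ contains a copy of that row, we can reorder $\lambda$ to
end in $k,l$. Remove the row $l$. By Lemma \ref{lem:nest}, this deletes the
singular row and keeps the other rows of $\mu^{(1)}$. Now
Eq.(\ref{eq:rec}), the induction hypothesis and Lemma \ref{lem:key} give
\[
E_k(\lambda;\nu)=\bigl(Q^{(1)}_k-\min(k,l)\bigr)+\min(k,l)=Q^{(1)}_k ,
\]
as required.
\end{pf}

\begin{example}\label{ex:one}
Let $n=3$, let $\mu^{(1)}$ have the rigged rows $(1,0),(2,0)$, and let
$\mu^{(2)}$ have the rigged row $(1,0)$, as in \cite[Example 2.5]{S1}. For
the quantum space $(1,2,2)$ both rows of $\mu^{(1)}$ are singular, and the
path is $\boxed{1}\ot\boxed{12}\ot\boxed{23}$. The quantum spaces $(1,3,2)$
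and $(1,2,3)$ give the two sides of
\[
\boxed{1}\ot\boxed{112}\ot\boxed{23}\simeq
\boxed{1}\ot\boxed{12}\ot\boxed{123}\,.
\]
The added letter $1$ is unpaired, and the pairs are $1<2$ and $2<3$. We find
$E_2=U(\boxed{12}\ot\boxed{23})+U(\boxed{1}\ot\boxed{12})=2+1=Q^{(1)}_2$.\fin
\end{example}

\begin{remark}
By Eq.(\ref{eq:rec}) and Proposition \ref{prop:EQ}, for the last two
factors $x\ot y\in B_k\ot B_l$ of any highest path, $U(x\ot y)$ is the
decrease of $Q^{(1)}_k$ during the removal of the last row. Applied to
$\RC^{(1)}$, this recovers Theorem 6.1 of \cite{S1}.\fin
\end{remark}

\section{Mode formula and normal ordering}\label{sec:mode}
Let $n\geq2$ and $a=1$. Each ordering $(k_1,r_1),\ldots,(k_N,r_N)$ of the
rigged rows of $\mu^{(1)}$ gives a path
$\phi(\RC^{(1)})=b_1\ot\cdots\ot b_N$. Its scattering data
$s=b_1[d_1]\ot\cdots\ot b_N[d_N]$ will be called the scattering data of
$\nu$ for this ordering.

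\begin{lemma}\label{lem:mode}
(1) For $w\in\mathfrak S_N$, the element $ws$ is the scattering data of
$\nu$ for the ordering permuted by $w$.

(2) If $N\geq1$, the last mode is $d_N=m_N$.
\end{lemma}
\begin{pf}
By Theorem \ref{thm:KSS}, $b_i^{(1)}$ is the first factor of a KKR image,
so $b_i^{(1)}=\boxed{2^{k_i}}$. The term $j=0$ of Eq.(\ref{eq:mode}) is
therefore $k_i$, and Eq.(\ref{eq:mode}) is equivalent to
\[
F_i(s)=\boxed{2^{k_i}}\,[k_i+r_i]\qquad(1\leq i\leq N).
\]
The element $ws$ has the required path by Theorem \ref{thm:KSS}, and it
satisfies these equations for the permuted ordering by Eq.(\ref{eq:cov}).
This proves (1). For (2), write each energy as a minimum of two lengths
minus an unwinding number. Then
\[
d_N=r_N+k_N+\sum_{1\leq j<N}\min(k_j,k_N)-E_{k_N}(\RC^{(1)})
=r_N+Q^{(1)}_{k_N}-Q^{(2)}_{k_N}
\]
by Proposition \ref{prop:EQ}.
\end{pf}

\begin{proposition}\label{prop:c}
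Suppose that the scattering data $s$ of $\nu$ is normal ordered. Then
$0\leq d_1\leq\cdots\leq d_N$. Moreover, for
\[
\kappa(s)=\bigl((1^{d_1}),k_1,(1^{d_2-d_1}),k_2,\ldots,
(1^{d_N-d_{N-1}}),k_N\bigr),
\]
$(\kappa(s);\nu)$ is a rigged configuration and $\phi(\kappa(s);\nu)=c(s)$.
\end{proposition}
\begin{pf}
We use induction on $N$, the case $N=0$ being trivial. All modes are
nonnegative by Eq.(\ref{eq:mode}). By Lemma \ref{lem:mode}, the last modes
occurring in the orbit of $s$ are $m_1,\ldots,m_N$. Since $s$ is normal
ordered, $d_N=m_N=\max_im_i$. So Eq.(\ref{eq:corig}) shows that, for
$d\geq0$,
\begin{equation}\label{eq:iff}
(\mu^{(1)},(1^d);\nu)\mbox{ is a rigged configuration}
\iff d\geq d_N ,
\end{equation}
and that $(k_N,r_N)$ is singular when $d=d_N$. Note that Eq.(\ref{eq:iff})
also holds for $N=0$.

Take $d=d_N$, put the row $k_N$ last in the quantum space, and remove it.
By Lemma \ref{lem:nest} we obtain the tableau $b_N$ and a rigged
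configuration $(k_1,\ldots,k_{N-1},(1^{d_N});\nu')$. By the same lemma, the
first partition of $\nu'$ has the rigged rows $(k_i,r_i)$ with $i<N$, and
the path of its $\RC^{(1)}$ is $b_1\ot\cdots\ot b_{N-1}$. Hence the
scattering data of $\nu'$ is
\[
s'=b_1[d_1]\ot\cdots\ot b_{N-1}[d_{N-1}].
\]
It is normal ordered, because a permutation improving $s'$ would improve
$s$. Applying Eq.(\ref{eq:iff}) to $\nu'$ gives $d_N\geq d_{N-1}$. Finally,
Eq.(\ref{eq:add}) and the induction hypothesis give
\begin{align*}
\phi(\kappa(s);\nu)
&=\phi\bigl(\kappa(s'),(1^{d_N-d_{N-1}});\nu'\bigr)\ot b_N\\
&=c(s')\ot\boxed{1}^{\,\ot(d_N-d_{N-1})}\ot b_N ,
\end{align*}
and this is $c(s)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
Let $\RC=(\lambda;\nu)$ with $n\geq2$, and let $s$ be any choice of
$C^{(1)}(\phi(\RC^{(1)}))$. By Lemma \ref{lem:mode}(1), $s$ is the
scattering data of $\nu$ for some ordering $(k_1,r_1),\ldots,(k_N,r_N)$, so
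Proposition \ref{prop:c} applies. By Eq.(\ref{eq:add}),
\begin{align*}
\phi(\kappa(s),\lambda;\nu)&=c(s)\ot u_\lambda,\\
\phi(\lambda,k_1,\ldots,k_N,(1^{d_N});\nu)
&=\phi(\lambda;\nu)\ot u_{(k_1,\ldots,k_N)}\ot\boxed{1}^{\,\ot d_N}.
\end{align*}
The two quantum spaces are rearrangements of each other. By Theorem
\ref{thm:KSS}, the right-hand sides are related by $R$ matrices. This
relation is Eq.(\ref{eq:Phi}), and it says that
\[
\phi(\RC)=\Phi^{(1)}C^{(1)}\bigl(\phi(\RC^{(1)})\bigr).
\]
Apply this to $\RC^{(a)}$, with the letters shifted by $a$. We get
$\phi(\RC^{(a)})=\Phi^{(a+1)}C^{(a+1)}(\phi(\RC^{(a+1)}))$ for
$0\leq a\leq n-2$ and every choice of $C^{(a+1)}$. Since
$\phi(\RC^{(n-1)})$ contains only the letter $n$, the theorem follows by
descending induction on $a$.
\end{pf}

\begin{example}
For $\nu$ as in Example \ref{ex:one}, the rows of lengths $1$ and $2$ have
$m_i=1$ and $m_i=2$. The two scattering data are
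$\boxed{22}[2]\ot\boxed{3}[1]$ and $s=\boxed{2}[1]\ot\boxed{23}[2]$, and the
second is normal ordered. We have $\kappa(s)=(1,1,1,2)$, and the box
removals give
$\phi(\kappa(s);\nu)=\boxed{1}\ot\boxed{2}\ot\boxed{1}\ot\boxed{23}=c(s)$.\fin
\end{example}

\begin{remark}
In \cite{KOSTY}, rows of equal length are listed with weakly increasing
riggings and are not exchanged in the normal ordering. The proof covers this
convention as well. Among rows of equal length, $m_i$ is largest for the
largest rigging, so we still have $d_N=\max_im_i$ in Proposition
\ref{prop:c}.\fin
\end{remark}

\begin{thebibliography}{99}
\bibitem{FOY}
K.~Fukuda, M.~Okado and Y.~Yamada,
Energy functions in box ball systems,
Int. J. Mod. Phys. A {\bf 15} (2000) 1379--1392.

\bibitem{HHIKTT}
G.~Hatayama, K.~Hikami, R.~Inoue, A.~Kuniba, T.~Takagi and T.~Tokihiro,
The $A^{(1)}_M$ automata related to crystals of symmetric tensors,
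J. Math. Phys. {\bf 42} (2001) 274--308.

\bibitem{KMN}
S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and
A.~Nakayashiki,
Affine crystals and vertex models,
Int. J. Mod. Phys. A {\bf 7}, Suppl. 1A (1992) 449--484.

\bibitem{KKR}
S.~V.~Kerov, A.~N.~Kirillov and N.~Yu.~Reshetikhin,
Combinatorics, the Bethe ansatz and representations of the symmetric group,
J. Soviet Math. {\bf 41} (1988) 916--924.

\bibitem{KR}
A.~N.~Kirillov and N.~Yu.~Reshetikhin,
The Bethe ansatz and the combinatorics of Young tableaux,
J. Soviet Math. {\bf 41} (1988) 925--955.

\bibitem{KSS}
A.~N.~Kirillov, A.~Schilling and M.~Shimozono,
A bijection between Littlewood--Richardson tableaux and rigged
configurations,
Selecta Math. (N.S.) {\bf 8} (2002) 67--135, arXiv:math/9901037.

\bibitem{KOSTY}
A.~Kuniba, M.~Okado, R.~Sakamoto, T.~Takagi and Y.~Yamada,
Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection,
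Nucl. Phys. B {\bf 740} (2006) 299--327, arXiv:math/0601630.

\bibitem{KSY}
A.~Kuniba, R.~Sakamoto and Y.~Yamada,
Tau functions in combinatorial Bethe ansatz,
Nucl. Phys. B {\bf 786} (2007) 207--266, arXiv:math/0610505.

\bibitem{LS}
X.~Liu and T.~Scrimshaw,
A uniform approach to soliton cellular automata using rigged configurations,
arXiv:1706.02443.

\bibitem{NY}
A.~Nakayashiki and Y.~Yamada,
Kostka polynomials and energy functions in solvable lattice models,
Selecta Math. (N.S.) {\bf 3} (1997) 547--599.

\bibitem{S1}
R.~Sakamoto,
Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection II.
Proof for $\mathfrak{sl}_n$ case,
J. Algebraic Combin. {\bf 27} (2008) 55--98, arXiv:math/0601697.

\bibitem{S2}
R.~Sakamoto,
Kirillov--Schilling--Shimozono bijection as energy functions of crystals,
Int. Math. Res. Not. (2009) 579--614, arXiv:0711.4185.
\end{thebibliography}

\end{document}
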